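\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of pseudo Borel hyperbolicity]{A short proof of pseudo Borel hyperbolicity for varieties with a big semi-simple representation of $\pi_1$}
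\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety with a big Zariski-dense representation of $\pi_1(X)$ in a semi-simple group. We give a short proof of the theorem of Sun and Cadorel--Deng--Yamanoi that all non-algebraic holomorphic maps from algebraic curves to $X$ land in one proper Zariski closed subset. No Second Main Theorem is used. We combine the maps into a single point over a differential field, and conclude by the lemma on the logarithmic derivative and two dimension counts.
\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface with non-abelian fundamental group contains no entire curve. For a statement of this kind in higher dimension, the fundamental group must also be visible on subvarieties. This leads to the following notion, which goes back to Koll\'ar \cite{Kol93}.

\begin{defi}\label{def-big}
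Let $X$ be a smooth complex projective variety and $\rho$ a linear representation of $\pi_1(X)$. The {\rm monodromy} of $\rho$ on a subvariety $F\subset X$ is the image under $\rho$ of the fundamental group of the normalization of $F$. We call $\rho$ {\rm big} if its monodromy is infinite on every positive dimensional subvariety through a very general point of $X$.
\end{defi}

Omitting the normalization, as in \cite{Sun22}, gives the same notion of bigness (see \S\ref{sec-red}).

Suppose that $\rho$ is big and Zariski-dense in an almost simple group. Zuo \cite{Zuo96} showed that the rational and elliptic curves of $X$ are not Zariski-dense, and Yamanoi \cite{Yam10} showed that no entire curve is Zariski-dense. This paper is about the following stronger statement, the main theorem of Sun \cite{Sun22}.

\begin{mainthm}
Let $X$ be a smooth complex projective variety, $G$ a semi-simple algebraic group, and $\rho:\pi_1(X)\to G(\C)$ a big Zariski-dense representation. Then $X$ is {\rm pseudo Borel hyperbolic}: there is a Zariski closed subset $Z\subsetneqq X$ such that every holomorphic map $\gamma:C\to X$ from an algebraic curve with $\gamma(C)\not\subset Z$ is algebraic.
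\end{mainthm}

\begin{rmk}
If $\gamma$ is an entire curve, then $\gamma\circ\exp$ is not algebraic. So $Z$ contains all entire curves.
\end{rmk}

Cadorel, Deng and Yamanoi \cite{CDY22} pointed out difficulties in the argument of \cite{Sun22}. They proved a more general theorem, for punctured discs in quasi-projective varieties (see also \cite{CDY25a,CDY25b}). Brunebarbe \cite{Bru22} obtained the statement on entire curves independently.

The hard case is that of an unbounded $p$-adic representation. There \cite{Sun22} appeals to Yamanoi's Second Main Theorem for varieties of maximal Albanese dimension, the subject of the 45-page paper \cite{Yam15}. The proof in \cite{CDY25b} appeals to the extension of that work in \cite{CDY25a}. We replace this theory by a direct proof, of about three pages, of the following statement.

\begin{thm}\label{thm-cover}
Let $\pi:Y\to X$ be a surjective generically finite morphism of smooth complex projective varieties, and $H\subset\mathrm{Aut}(Y)$ a finite group with $\C(Y)^H=\C(X)$. Assume that $H$ acts faithfully on $H^0(Y,\pi^*\Omega^1_X)$, and that $Y$ is of general type and of maximal Albanese dimension. Then $X$ is pseudo Borel hyperbolic.
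\end{thm}

For $H=\{1\}$ this recovers Yamanoi's theorem \cite{Yam15} that the entire curves of such a variety $Y$ lie in a proper Zariski closed subset.

We never construct the exceptional set. If there is none, an ultraproduct of counterexamples is a generic point of $Y$ with values in a differential field. Its Zariski closure $W$ over the subfield of slowly growing functions has positive dimension and is of general type. On the other hand, we show that every quotient of two pluricanonical forms of the same weight on $W$ grows slowly, so the plurigenera of $W$ are at most one. The argument needs no jet spaces and no induction on subvarieties.

Sections~\ref{sec-dich}--\ref{sec-B} reduce the Main Theorem to Theorem~\ref{thm-cover}, along the lines of \cite{Zuo96,Yam10,CCE15,Sun22,CDY22}. They rely on foundational results which the earlier proofs also use: Shafarevich maps, Simpson's theorem on rigid representations, Griffiths' curvature formulas, spectral coverings, and Kawamata's characterization of abelian varieties. Each is stated where it is needed. We do not use the factorization theorem of \cite{Mok92} or the Second Main Theorem of \cite{BB20}.

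The new part is Section~\ref{sec-proof}, and several of its ideas have earlier sources. Lemma~\ref{lem-ram} adapts Yamanoi's ramification estimate in \cite{Yam10}. Lemma~\ref{lem-simple} is a form of the Bloch--Ochiai theorem, proved by differential algebra in the manner of Buium \cite{Bui92}. Two ideas behind Lemma~\ref{lem-poles} come from \cite{Yam04b,NWY07,Yam15}: ramification forces tangency to the branch divisor, and tangencies are counted by an auxiliary section vanishing along a subset of codimension two. Related arguments appear in \cite{CZ08,Gao25} over function fields, and in \cite{GSW21} for tori over fields of small functions. Ultrafilters are applied to value distribution theory in \cite{BH22}, and to uniformity questions for heights in \cite{LLY26}.

\section{Reduction to simple groups and the two types of representations}\label{sec-dich}

After normalizing and deleting points, we may assume that all source curves $C$ are smooth, connected and affine.

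\subsection{Reduction to simple groups}\label{sec-red}
Every representation $\rho$ of $\pi_1(X)$ has a \emph{Shafarevich map} (\cite[Theorem~4.1]{Kol93}, \cite{Cam94}). This is a dominant rational map $X\dashrightarrow S$ which restricts to a proper morphism with connected fibers between dense open subsets. It contracts a subvariety through a very general point exactly when the monodromy on that subvariety is finite. Its general fibers are smooth, so the normalization in Definition~\ref{def-big} does not affect bigness.

A surjective morphism of normal projective varieties has image of finite index on fundamental groups. Hence bigness is preserved under pull-back by surjective generically finite morphisms.

\begin{lem}\label{lem-red}
It suffices to prove the Main Theorem when $G$ is simple of adjoint type and $\rho(\pi_1(X))$ is torsion-free.
\end{lem}

\begin{proof}
We may blow up $X$. We may also pass to a finite \'etale cover, because finite \'etale covers of $C$ are algebraic. So we can make $G$ connected and divide by its center, obtaining a product of simple adjoint groups $G_i$. By Selberg's lemma we can assume that each component $\rho_i$ of $\rho$ has torsion-free image. Finally we can assume that its Shafarevich map is a morphism $q_i:X\to S_i$ onto a smooth projective variety.

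The monodromy of $\rho_i$ on a general fiber of $q_i$ is finite, hence trivial. So $\rho_i$ descends to the open subset of $S_i$ over which $q_i$ is smooth. A small loop around a boundary divisor has a positive power which lifts to a loop contractible in $X$. Its image is torsion, hence trivial. Thus $\rho_i$ descends to a Zariski-dense representation of $\pi_1(S_i)$. This representation is big. Indeed, if it has finite monodromy on a subvariety $F$ through a very general point $s$, then the component of $q_i^{-1}(F)$ containing $q_i^{-1}(s)$ both dominates $F$ and is contracted by $q_i$.

Since $\rho$ is big, $X\to\prod S_i$ is generically finite onto its image. A meromorphic function on $C$ which is algebraic over $\C(C)$ is rational. So if $\gamma(C)$ is not contained in a certain proper closed subset of $X$, then $\gamma$ is algebraic as soon as all $q_i\circ\gamma$ are. The theorem for the $S_i$ therefore implies the theorem for $X$.
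\end{proof}

\subsection{The dichotomy}
From now on $G$ and $\rho$ are as in Lemma~\ref{lem-red}. We take $G$ split over $\Q$ and embed it in $\mathrm{SL}(\fg)$ by the adjoint representation, which is irreducible. Call $\rho$ \emph{rigid} if its conjugacy class is open in $\Hom(\pi_1(X),G)$. As in \cite{CDY22}, we stay in characteristic zero, which makes it easy to preserve bigness.

\begin{lem}\label{lem-dich}
At least one of the following holds.
\begin{description}
\item[Type A] $\rho$ is rigid and all its traces are algebraic integers.
\item[Type B] There is a big, Zariski-dense, unbounded representation $\pi_1(X)\to G(K)$, where $K$ is a finite extension of some $\Q_p$.
\end{description}
\end{lem}

\begin{proof}
Suppose that some big Zariski-dense $\rho':\pi_1(X)\to G(\C)$ has a trace $t$ which is not an algebraic integer. There are a prime $p$ and a field isomorphism $\C\cong\overline{\Q}_p$ for which $|t|_p>1$. As $\pi_1(X)$ is finitely generated, we are in Type B.

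Otherwise, let $R$ be an irreducible component of $\Hom(\pi_1(X),G)$ through $\rho$. A very general $\rho'\in R$ has $\ker\rho'\subset\ker\rho$ and acts irreducibly on $\fg$. So it is big. It is Zariski-dense, since the Lie algebra of the Zariski closure of its image is a nonzero invariant subspace of $\fg$. Thus each trace function takes algebraic values at very general points of $R$, and so is constant on $R$. It follows that every representation near $\rho$ is conjugate to $\rho$ by an element of $\mathrm{GL}(\fg)$, which necessarily normalizes $G$. Since the inner automorphisms form the identity component of $\mathrm{Aut}(G)$, the representation $\rho$ is rigid, and we are in Type A.
\end{proof}

\subsection{Notation from Nevanlinna theory}
Let $\Sigma$ be a connected Riemann surface with a proper surjective holomorphic map $z:\Sigma\to\C$. Let $P$ be an effective divisor on $\Sigma$, and $y$ a holomorphic map from $\Sigma$ to a smooth projective variety with a hermitian line bundle $L$. Put
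\[
N(r,P)=\int_1^r\deg\bigl(P|_{|z|<t}\bigr)\frac{dt}{t},\qquad
T(r,y,L)=\int_1^r\frac{dt}{t}\int_{|z|<t}y^*c_1(L).
\]
Discrete sets are viewed as reduced divisors. For a meromorphic function $g$, let $N(r,g)$ and $\overline N(r,g)$ count its poles with and without multiplicity, and put
\[
m(r,g)=\int_{|z|=r}\log^+|g|\,\frac{d\arg z}{2\pi},\qquad T(r,g)=m(r,g)+N(r,g),\qquad \partial g=\frac{dg}{dz}.
\]
The sign $\|$ means ``for $r$ outside a set of finite measure''. We use three classical facts (see \cite{Nog85,Yam04a,NW14}).
\begin{itemize}
\item[(N1)] \emph{Jensen's formula.} For a nonzero meromorphic section $s$ of $y^*L$,
\[
N(r,(s)_0)-N(r,(s)_\infty)=T(r,y,L)+\int_{|z|=r}\log\|s\|\,\frac{d\arg z}{2\pi}+O(1).
\]
In particular $T(r,1/g)=T(r,g)+O(1)$.
\item[(N2)] \emph{The lemma on the logarithmic derivative.} For $g\neq0$, for a holomorphic one-form $\alpha$ on the target of $y$, and for $L$ ample,
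\begin{align*}
m(r,\partial g/g)&=O(\log^+T(r,g)+\log r)\quad\|,\\
m(r,y^*\alpha/dz)&=O(\log^+T(r,y,L)+\log r)\quad\|.
\end{align*}
\item[(N3)] If $\Sigma$ and $z$ are algebraic, $L$ is ample and $y$ is not algebraic, then $T(r,y,L)/\log r\to\infty$.
\end{itemize}

\section{Type A representations and period maps}\label{sec-A}

We recall two results from Hodge theory. First, a reductive representation which is rigid in the Zariski closure of its image underlies a polarized complex variation of Hodge structure \cite[Lemma~4.5]{Sim92}. Second, for such a variation, the line bundle $L=\bigotimes_p\det F^p$ with its Hodge metric has semi-positive curvature form $\omega$. Where the period map is immersive, $\omega$ is positive, and its holomorphic sectional curvature is bounded above by a negative constant \cite{GS69,Gri70}.

\begin{proof}[Proof of the Main Theorem in Type A]
The traces of $\rho$ are algebraic and lie in a finitely generated field, so they lie in a number field. Extend its complex embeddings to automorphisms $\sigma_1,\dots,\sigma_d$ of $\C$. Each $\rho^{\sigma_i}$ is rigid and Zariski-dense, so $\rho_0=\bigoplus\rho^{\sigma_i}$ underlies a polarized variation of Hodge structure.

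The image $\Gamma\cong\rho(\pi_1(X))$ of $\rho_0$ is discrete. Indeed, by Burnside's theorem some elements $\rho(\delta_k)$ form a basis of $\mathrm{End}(\fg)$, and $\rho_0(\delta)$ is determined by the algebraic integers $\tr\rho(\delta\delta_k)$. If $\rho_0(\delta)$ stays bounded, so do all conjugates of these integers, which leaves finitely many possibilities.

Being discrete and torsion-free, $\Gamma$ acts freely and properly on the period domain $\mathcal D$. The monodromy on the fibers of $X\to\Gamma\backslash\mathcal D$ is trivial. By bigness this map is generically immersive, so the nef line bundle $L$ is big. Choose an ample $M$ and a nonzero section of $L^k\otimes M^{-1}$ for some $k>0$, and let $Z$ be its zero set.

Let $\gamma:C\to X$ be holomorphic with $\gamma(C)\not\subset Z$. After deleting three points, $C$ has a Poincar\'e metric of finite area. The Ahlfors--Schwarz lemma gives $\int_C\gamma^*\omega<\infty$. Choose a finite morphism $z:C\to\mathbb A^1$. By (N1),
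\[
T(r,\gamma,M)\le k\,T(r,\gamma,L)+O(1)=O(\log r),
\]
and $\gamma$ is algebraic by (N3).
\end{proof}

\section{Type B representations and spectral coverings}\label{sec-B}

Let $K$ be a finite extension of $\Q_p$ and $\rho:\pi_1(X)\to G(K)$ a Zariski-dense representation. By Gromov and Schoen \cite{GS92}, there is an equivariant pluriharmonic map from the universal cover of $X$ to the building of $G(K)$. Its $(1,0)$-differential is a multivalued holomorphic one-form on $X$. The \emph{spectral covering} is the smallest Galois covering on which the branches of this form become single-valued. Taking an equivariant resolution, one obtains the following standard statement (\cite{Zuo96,Kat97}, \cite[\S1]{Eys04}; a detailed account is in \cite{CDY25b}).

\begin{thm}\label{thm-spectral}
There are a smooth projective variety $Y$, a surjective generically finite morphism $\pi:Y\to X$, a finite group $H\subset\mathrm{Aut}(Y)$ with $\C(Y)^H=\C(X)$, and sections $\lambda_1,\dots,\lambda_l\in H^0(Y,\pi^*\Omega_X^1)\subset H^0(Y,\Omega^1_Y)$ such that:
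\begin{itemize}
\item[1)] $H$ permutes the $\lambda_i$ faithfully;
\item[2)] $\pi^*\rho$ has bounded monodromy on every smooth subvariety of $Y$ to which all the forms $\lambda_i$ restrict as zero.
\end{itemize}
\end{thm}

The next proposition is due to Zuo \cite{Zuo96}; see also \cite{CCE15,CDY22,Bru22}. We include a proof.

\begin{prop}\label{prop-gt}
If $\rho$ is big and unbounded, then $Y$ has maximal Albanese dimension and is of general type.
\end{prop}

\begin{proof}
The image $\Gamma$ of $\pi^*\rho$ has finite index in that of $\rho$, so it is Zariski-dense and unbounded. Let $F$ be a very general fiber of a fibration of a smooth model of $Y$, and suppose that $\dim F>0$. The monodromy $\Gamma_F$ on $F$ is infinite and normal in $\Gamma$. Since $G$ is simple, $\Gamma_F$ is Zariski-dense. In particular it is \emph{not abelian}.

It is also \emph{not bounded}. Otherwise, by Burnside's theorem, its $\cO_K$-span would be a lattice in $\mathrm{End}(\fg_K)$, stable under conjugation by $\Gamma$. Then $\|g\|\,\|g^{-1}\|$ would be bounded for $g\in\Gamma$. As $\det g=1$, the group $\Gamma$ would be bounded.

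Apply this to the Stein factorization of the Albanese map. All $\lambda_i$ vanish on $F$, so $\Gamma_F$ is bounded and $\dim F=0$. Thus $Y$ has maximal Albanese dimension, and in particular $\kappa(Y)\ge0$.

Now apply it to the Iitaka fibration. Here $F$ has maximal Albanese dimension and $\kappa(F)=0$. By Kawamata \cite[Theorem~1]{Kaw81}, the Albanese map of a variety of Kodaira dimension zero is surjective with connected fibers. So $F$ is birational to an abelian variety, $\Gamma_F$ is abelian, and again $\dim F=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem in Type B]
Apply Theorem~\ref{thm-spectral} and Proposition~\ref{prop-gt} to the representation given by Lemma~\ref{lem-dich}. They provide all the hypotheses of Theorem~\ref{thm-cover}.
\end{proof}

\section{Proof of Theorem~\ref{thm-cover}}\label{sec-proof}

Assume that $X$ is not pseudo Borel hyperbolic. Let $a:Y\to A$ be the Albanese map, and fix an embedding $A\subset\mathbb P^q$.

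\subsection{The field of small functions}
Let $J$ be the set of proper Zariski closed subsets of $X$ over whose complement $\pi$ is finite \'etale. For each $j\in J$ choose a non-algebraic holomorphic map $\gamma_j:C_j\to X$ with image not contained in $j$, and a finite morphism $z:C_j\to\mathbb A^1$. Let $\Sigma_j$ be the normalization of an irreducible component of $C_j\times_XY$ which dominates $C_j$. It is a ramified Galois covering of $C_j$ whose group is a subgroup of $H$, and it has an equivariant map $y_j:\Sigma_j\to Y$. Put $x_j=a\circ y_j$.

Choose an ultrafilter on $J$ containing the sets $\{j: j\supset Z\}$ for all $Z\in J$. We say that a property holds for \emph{almost all} $j$ if it holds on a member of the ultrafilter. For each proper Zariski closed subset $Y_0$ of $Y$,
\begin{equation}\label{eq-generic}
y_j(\Sigma_j)\not\subset Y_0\quad\text{for almost all } j.
\end{equation}

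Fix a positive hermitian line bundle $L$ on $Y$ and put $T_j(r)=T(r,y_j,L)$. For any other hermitian line bundle $L'$ on $Y$ we have $T(r,y_j,L')\le c\,T_j(r)$, with $c$ independent of $j$. In particular $T_j(r)/\log r\to\infty$, by (N3) for $\gamma_j$.

Call a family of nonnegative functions $\phi_j(r)$ \emph{negligible} if, for every $\varepsilon>0$, almost all $j$ satisfy
\[
\phi_j(r)\le\varepsilon\,T_j(r)\quad\|.
\]
A family of divisors or discrete sets is negligible if its counting functions are. Finite sums of negligible families are negligible. So is any family which is $O(\log^+T_j(r)+\log r)\ \|$, \emph{however the implied constants depend on $j$}. This is why no uniformity is needed in (N1) and (N2).

Let $\cM$ be the ultraproduct of the fields of meromorphic functions on the $\Sigma_j$. Its elements are families $g=(g_j)$, two families being identified if they agree for almost all $j$. It is a field with the derivation $\partial$. Its field of constants $\cC$ consists of the families of complex numbers, and is algebraically closed. The \emph{small functions}
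\[
\cK=\{g\in\cM: T(r,g_j)\text{ is negligible}\}
\]
form a subfield containing $\cC$. It is algebraically closed in $\cM$, because a root $g$ of a monic polynomial with coefficients $c_\mu$ has $T(r,g)\le\sum T(r,c_\mu)+O(1)$.

By \eqref{eq-generic}, composition with the $y_j$ embeds $\C(Y)$ in $\cM$. This defines points $y\in Y(\cM)$ and $x=a(y)\in A(\cM)$. Let $E=\cK\cdot\C(Y)\subset\cM$ be the compositum. Up to a constant factor and $O(1)$, the function $T_j$ is bounded by the sum of the characteristic functions of affine coordinates of $y_j$. Hence $E\ne\cK$. In the other direction, each $g\in E$ has $T(r,g_j)=O(T_j(r))\ \|$ for almost all $j$. So (N2) gives
\begin{equation}\label{eq-LDL}
m(r,\partial g_j/g_j)\text{ is negligible for every } g\in E^\times.
\end{equation}

\subsection{Ramification}
Let $R_j$ be the ramification divisor of $z:\Sigma_j\to\C$.

\begin{lem}\label{lem-ram}
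The divisors $R_j$ are negligible.
\end{lem}

\begin{proof}
Let $Q_j\subset\Sigma_j$ be the finite set lying over the ramification points of $C_j\to\mathbb A^1$. Outside $Q_j$, a point of $R_j$ has multiplicity less than $|H|$, and $y_j$ maps it to a fixed point of some $\tau\in H\setminus\{1\}$. So we fix $\tau\neq1$ with $\mathrm{Fix}(\tau)\neq\varnothing$ and show that the sets $P_j=y_j^{-1}(\mathrm{Fix}(\tau))$ are negligible.

Choose $\lambda_0\in H^0(Y,\pi^*\Omega^1_X)$ with $\lambda=\lambda_0-\tau^*\lambda_0\neq0$. As a section of $\pi^*\Omega_X^1$, $\lambda$ vanishes on $\mathrm{Fix}(\tau)$. The function $u_j=y_j^*\lambda/dz$ is the pairing of $\lambda\circ y_j$ with $d\gamma_j/dz$. Hence it is holomorphic outside $Q_j$ and vanishes on $P_j\setminus Q_j$. By (N2), $u\in\cK$. If $u\ne0$, its zeros are negligible and we are done.

Suppose that $u=0$. Write $\lambda_0=a^*\alpha$ with $\alpha$ a holomorphic one-form on $A$, and put $\varphi=a-a\circ\tau:Y\to A$. Then $\lambda=\varphi^*\alpha$ and $\varphi(\mathrm{Fix}(\tau))=\{0\}$. Let $\ell$ be the primitive of $\alpha$ near $0$ with $\ell(0)=0$, and let $\Lambda$ be the analytic germ of $\varphi(Y)\cap\{\ell=0\}$ at $0$. Since $\lambda\neq0$, we have $\dim\Lambda<k:=\dim\varphi(Y)$. Since $u=0$, for almost all $j$ the map $\varphi\circ y_j$ sends a neighborhood of each point of $P_j$ into $\Lambda$.

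Fix an integer $e\geq1$. As $d\to\infty$, $h^0(\varphi(Y),\cO(d))$ grows like $d^k$, whereas $\dim\cO_{\Lambda,0}/\mathfrak m^{ed}=O(d^{k-1})$. So for some $d$ there is a nonzero $s\in H^0(\varphi(Y),\cO(d))$ whose restriction to $\Lambda$ lies in $\mathfrak m^{ed}$. For almost all $j$ its pull-back to $\Sigma_j$ is nonzero, by \eqref{eq-generic}, and vanishes to order at least $ed$ on $P_j$. By (N1),
\[
ed\,N(r,P_j)\le d\,T(r,y_j,\varphi^*\cO(1))+O(1)\le cd\,T_j(r)+O(1),
\]
with $c$ independent of $e$ and $j$. As $e$ is arbitrary, the $P_j$ are negligible.
\end{proof}

Since $N(r,\partial g_j)\le2N(r,g_j)+N(r,R_j)$, the lemma and \eqref{eq-LDL} show that $\partial\cK\subset\cK$. Let $(\alpha_i)$ be a basis of $H^0(A,\Omega_A^1)$. The poles of $x_j^*\alpha_i/dz$ are bounded by $R_j$, so the lemma and (N2) also give
\[
v_i:=(x_j^*\alpha_i/dz)_{j}\in\cK.
\]

\subsection{The Zariski closure over the small functions}
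Let $W\subset Y_\cK$ and $V\subset A_\cK$ be the Zariski closures of $y$ and $x$. Their function fields are $E$ and $\cK(x)$. Both varieties are geometrically integral, because $\cK$ is algebraically closed in $\cM$. As $a$ is generically finite onto its image, $E$ is finite over $\cK(x)$. As $E\neq\cK$,
\[
n:=\dim V=\dim W\ge1.
\]

Let $(\xi_i)$ be the invariant vector fields dual to $(\alpha_i)$. On the structure sheaves of $A_\cK$ and $A_\cM$ consider the derivation
\[
D=\partial_0+\sum v_i\xi_i,
\]
where $\partial_0$ acts as $\partial$ on scalars and kills $\cO_A$. The chain rule reads $(Df)(x)=\partial(f(x))$. So the ideal of $V$ is $D$-stable, and the subrings $\cO_V(U)\subset\cK(x)$ are $\partial$-stable. The algebraic extension $E$ of $\cK(x)$ is then $\partial$-stable as well.

\begin{lem}\label{lem-simple}
\begin{itemize}
\item[1)] For $U\subset V$ affine open, every nonzero $\partial$-stable ideal of $\cO_V(U)$ is the unit ideal.
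\item[2)] $V$ is smooth over $\cK$ and has a nowhere vanishing $n$-form $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V'\subset V$ be a nonempty closed subscheme with $D$-stable ideal. Let $t$ be the translation by $x$ on $A_\cM$. The chain rule and the invariance of the $\xi_i$ give $\partial_0\circ t^*=t^*\circ D$. Hence the homogeneous ideal of $B=V'_\cM-x\subset\mathbb P^q_\cM$ is stable under differentiation of coefficients. In each degree, take a basis of this ideal in reduced echelon form. The derivative of a basis vector lies in the ideal and has zero entries at all pivots, so it is zero. Thus $B$ is defined over $\cC$.

Let $b\in B(\cC)$. The subscheme $V'-b$ is defined over $\cK$ and contains $x$, so it contains $V$. Therefore $V+b\subset V'\subset V$, which forces
\[
V+b=V'=V.
\]
Applied to the closure of the subscheme of $U$ defined by a proper $\partial$-stable ideal, this proves 1). Applied to $V'=V$, it shows that $B$ is integral and that $B+b=B$ for all $b\in B(\cC)$. So $B$ is an abelian subvariety, and $V_\cM$ is a translate of it. This proves 2), with $\Omega$ the wedge product of $n$ suitable forms $\alpha_i$.
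\end{proof}

\subsection{Counting poles}
Choose coordinates $X_0,\dots,X_q$ on $\mathbb P^q$, none of which vanishes identically on $V$. Put $U_i=V\cap\{X_i\neq0\}$. Any $f\in\cO_V(U_i)$ is a polynomial in the $X_l/X_i$ with coefficients $c_\mu\in\cK$. So for almost all $j$ and all $p\in\Sigma_j$:
\begin{itemize}
\item[$(*)$] If $X_i\ne0$ at $x_j(p)$, the pole order of $f_j$ at $p$ is at most the sum of those of the $c_{\mu,j}$. If $X_i$ is a coordinate of largest modulus at $x_j(p)$, then $|f_j(p)|\le\sum_\mu|c_{\mu,j}(p)|$.
\end{itemize}

\begin{lem}\label{lem-trunc}
If $g\in E$ and $\overline N(r,g_j)$ is negligible, then $g\in\cK$.
\end{lem}

\begin{proof}
We show that every $g\in E$ has two properties. First, $m(r,g_j)$ is negligible. Second, there are an integer $k$ and negligible divisors $P_j$ such that the pole order of $g_j$ at any point $p$ is at most $k+\mathrm{mult}_pP_j$. The lemma follows, since
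\[
T(r,g_j)\le m(r,g_j)+k\,\overline N(r,g_j)+N(r,P_j).
\]

Both properties pass from the coefficients of a monic polynomial to its roots. So we may assume that $g\in\cK(x)$. For each $i$ write $g=f/\sigma$ with $f,\sigma\in\cO_V(U_i)$. By Lemma~\ref{lem-simple}, the elements $\sigma,\partial\sigma,\partial^2\sigma,\dots$ generate the unit ideal. Hence
\[
g=\sum_{\nu=0}^k f_\nu\,\frac{\partial^\nu\sigma}{\sigma},\qquad f_\nu\in\cO_V(U_i).
\]
Each nonzero $\partial^\nu\sigma/\sigma$ is a product of $\nu$ logarithmic derivatives. Its proximity function is negligible by \eqref{eq-LDL}, and its pole order at $p$ is at most $\nu(1+\mathrm{mult}_pR_j)$. At each point $p$, use the formula belonging to a coordinate $X_i$ of largest modulus at $x_j(p)$, and bound the $f_\nu$ by $(*)$. Only finitely many small functions occur in these $q+1$ formulas, so both properties follow.
\end{proof}

Let $\widetilde V\to V$ be the normalization of $V$ in $E$.

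\begin{lem}\label{lem-poles}
Suppose that every polar prime divisor of $g\in E$ on $\widetilde V$ is ramified over $V$. Then $\overline N(r,g_j)$ is negligible.
\end{lem}

\begin{proof}
For $U\subset V$ affine open, let $\cA(U)\subset E$ be the ring generated by all $w$ and $\partial w$, where $w\in E$ is integral over $\cO_V(U)$. This construction commutes with localization. Hence
\[
\cI=\{f\in\cO_V: fg\in\cA\}
\]
is a coherent ideal sheaf. Let $\Delta\subset V$ be the subscheme it defines.

\smallskip
\emph{Step 1: $\Delta$ has codimension at least two.} Let $\zeta$ be the generic point of a prime divisor of $V$, and $\sigma$ a uniformizer of $\cO_{V,\zeta}$. By Lemma~\ref{lem-simple} the ideal $(\sigma)$ is not $\partial$-stable, so $\partial\sigma$ is a unit. The integral closure of $\cO_{V,\zeta}$ in $E$ is a semi-local Dedekind ring, hence principal. If $t$ generates a ramified prime of this ring, then $\sigma=t^2w$ with $w$ integral, and
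\[
\partial\sigma=t\,(2w\,\partial t+t\,\partial w).
\]
So $t$ is invertible in $\cA_\zeta$. By hypothesis, $g$ becomes integral after multiplication by a product of such elements $t$. Thus $g\in\cA_\zeta$, that is, $\zeta\notin\Delta$.

\smallskip
\emph{Step 2: an auxiliary section.} For $k\ge0$ let
\[
S_k=\bigl\{s\in H^0(V,\cO(d)):\ \partial^\nu(s/X_i^d)\in\cI(U_i)\text{ for all $i$ and all }\nu<k\bigr\}.
\]
By the Leibniz rule, $S_k$ is a $\cK$-vector space. By the same rule, for $s\in S_k$ the classes of $\partial^k(s/X_i^d)$ modulo $\cI$ glue to a section of $\cO(d)|_\Delta$ which depends $\cK$-linearly on $s$. The kernel of this linear map is $S_{k+1}$.

Fix an integer $e\geq1$. By Step 1, the codimension of $S_{ed}$ is at most
\[
ed\cdot h^0(\Delta,\cO(d))=O(d^{n-1}),
\]
whereas $h^0(V,\cO(d))$ grows like $d^n$. So for large $d$ there is a nonzero $s\in S_{ed}$, given by a homogeneous polynomial with coefficients in $\cK$.

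\smallskip
\emph{Step 3: the count.} Any given element of $\cA(U_i)$ is holomorphic on $x_j^{-1}\{X_i\neq0\}$ outside a negligible set. Indeed, it is a polynomial in finitely many $w$ and $\partial w$, and each $w$ satisfies a monic equation over $\cO_V(U_i)$. By $(*)$ it is enough to remove $R_j$ and the poles of finitely many small functions.

Apply this to the finitely many elements $g\,\partial^\nu(s/X_i^d)\in\cA(U_i)$ with $\nu<ed$. Let $p$ be a pole of $g_j$ outside the removed set, and choose $i$ with $X_i\neq0$ at $x_j(p)$. Then the functions $\partial^\nu(s/X_i^d)$ with $\nu<ed$ all vanish at $p$, and $z$ is a local coordinate there. So the nonzero meromorphic section $s(x_j)$ of $x_j^*\cO(d)$ vanishes at $p$ to order at least $ed$. Its poles and its norm are bounded in terms of the coefficients of $s$, which are small. Thus (N1) gives
\[
ed\,\overline N(r,g_j)\le d\,T(r,x_j,\cO(1))+\phi_j(r)\le cd\,T_j(r)+\phi_j(r),
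\]
where $\phi_j$ is negligible and $c$ is independent of $e$ and $j$. As $e$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm-cover}]
Let $\eta$ be a $k$-canonical form on a smooth projective model of $W$ over $\cK$, and put $g=\eta/\Omega^{\otimes k}\in E$. The form $\eta$ is regular at the generic point of every prime divisor of $\widetilde V$. If that divisor is unramified over $V$, then $\Omega$ generates the canonical sheaf there. So $g$ has poles only along ramified divisors, and $g\in\cK$ by Lemmas~\ref{lem-poles} and~\ref{lem-trunc}. Hence all plurigenera of $W$ are at most one.

On the other hand, $\C(Y)\subset E$. So $W$ is obtained by extension of scalars from the generic member of a family $\mathcal W\subset Y\times S$ of subvarieties of $Y$, with $\mathcal W\to Y$ dominant. Since $Y$ is of general type, so is the generic member of such a family. (Cut $S$ by very general hyperplanes until $\mathcal W\to Y$ is generically finite. The total space is then of general type, and hence so is its general fiber.) Thus $W$ is of general type and of dimension $n\ge1$, so its plurigenera are unbounded. This contradiction proves Theorem~\ref{thm-cover}, and with it the Main Theorem.
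\end{proof}

\end{document}
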